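# Hermite square functions: the exact class of Banach spaces and the dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Castro, Curbelo, Fariña and Rodríguez-Mesa proved $L^p$, weak $(1,1)$ and $H^1$ bounds for the Poisson square function of $-\Delta+|x|^2+\alpha$ on UMD-valued functions. We show that each of these bounds holds exactly for the strictly larger class of UMD$^+$ spaces, and we determine exactly when each is independent of the dimension. The main ingredient is a weak $(1,1)$ inequality for every semigroup that is contractive on $L^1$ and $L^\infty$. Its constant does not depend on the semigroup and is linear in the UMD$^+$ constant.

## 1. Introduction

Let $B\ne\{0\}$ be a complex Banach space and let $H$ be the real space $L^2((0,\infty),dt/t)$. Fix $\sigma>0$ and put $\psi(z)=z^{\sigma/2}e^{-\sqrt z}$. For a bounded semigroup $T_s=e^{-sA}$ on the functions on a $\sigma$-finite space $(X,\mu)$, set
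$$
\mathcal G_Af(x)=\|t\mapsto\psi(tA)f(x)\|_{\gamma(H,B)}
=\sqrt2\,\|t\mapsto t^\sigma\partial_t^\sigma e^{-t\sqrt A}f(x)\|_{\gamma(H,B)} .
$$
Section 2 makes this definition precise.

Let $\mathcal L=-\Delta+|x|^2$ on $\mathbb R^n$ and $\alpha>-n$. We consider three norms of $\mathcal G_{\mathcal L+\alpha}$:

- $\mathcal N_p$, from $L^p(\mathbb R^n;B)$ to $L^p$, for $1<p<\infty$;
- $\mathcal N_1$, from $L^1(\mathbb R^n;B)$ to $L^{1,\infty}$;
- $\mathcal N_H$, from $H^1(\mathbb R^n;B)$ to $L^1$.

Here $H^1$ has the atomic norm. An atom has mean zero, is supported in a ball $Q$, and is bounded by $|Q|^{-1}$.

Let $\beta_p^+=\beta_p^+(B)$ be the least constant such that
$$
\Big\|\sum\varepsilon_jd_j\Big\|_{L^p}\le\beta_p^+\Big\|\sum d_j\Big\|_{L^p}
$$
for all finite $B$-valued martingale difference sequences, where the $\varepsilon_j$ are independent random signs, independent of $(d_j)$. The space $B$ is UMD$^+$ if $\beta_p^+<\infty$. This property does not depend on $p\in(1,\infty)$ [12]. The constant $\beta_p^+$ lies between $1$ and the UMD constant.

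### Previous results

Theorem 1 of [3] states that $\mathcal N_p,\mathcal N_1,\mathcal N_H$ are finite when $B$ is UMD, and that the reverse $L^p$ inequality then holds. Its proof uses Calderón–Zygmund theory on $\mathbb R^n$ and does not control the constants. Extensions to BMO, and to Schrödinger and Laguerre operators, are in [4, 5].

For $1<p<\infty$ and UMD spaces, bounds independent of the semigroup are known from Hytönen's work [14] and from the $H^\infty$-calculus of positive contraction semigroups [15, Chapter 10]. In particular, $\mathcal N_p$ is known to be dimension-free for UMD spaces when $\alpha\ge0$. Sharp orders for the martingale-cotype and Hilbert-valued $g$-functions are in [26, 17].

Van Neerven [20] recently proved that UMD$^+$ is strictly weaker than UMD. He also characterized UMD$^+$ by bounds, uniform over all dimensions, for randomized increments of the Walsh and Ornstein–Uhlenbeck semigroups.

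At $p=1$, Ouyang, Spector and Stockdale [22] used an obstacle problem to prove a dimension-free weak bound for the Riesz transform. Li, Li and Li [18] proved a universal weak bound for the scalar Poisson $g$-function on complete Riemannian manifolds. Ouhabaz [21] and Bañuelos, Hormozi and Volberg [2] gave abstract endpoint principles for scalar or Hilbert-valued functions. The underlying decomposition goes back to Brézis and Strauss [7].

### New results

Call an operator on $L^p$ a *regular contraction* if it is dominated by a positive contraction. Such an operator extends contractively to $L^p(X;Y)$ for every Banach space $Y$.

**Theorem A.** There is a constant $C$, depending only on $\sigma$, with the following properties.

(a) Let $1<p<\infty$, let $e^{-sA}$ be a $C_0$-semigroup of regular contractions on $L^p(X)$, and let $\Pi$ be its mean ergodic projection. Then
$$
\|\mathcal G_Af\|_p\le C\beta_p^+(B)\|f\|_{L^p(B)},\qquad
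\|f-\Pi f\|_{L^p(B)}\le C\beta_{p'}^+(B^*)\|\mathcal G_Af\|_p .
$$

(b) Let $e^{-sA}$ be a $C_0$-semigroup of contractions on $L^1(X)$ that are also contractive for the $L^\infty$ norm. Then
$$
\|\mathcal G_Af\|_{1,\infty}\le C\beta_2^+(B)\|f\|_{L^1(B)} .
$$

Part (b) assumes no symmetry, positivity, kernel bound or doubling condition.

**Theorem B.** Fix any $n\ge1$, $\alpha>-n$, $\sigma>0$ and $1<p<\infty$. Each of the three conditions $\mathcal N_p<\infty$, $\mathcal N_1<\infty$, $\mathcal N_H<\infty$ is equivalent to $B$ being UMD$^+$.

**Theorem C.** Put $a=\max(-\alpha,0)$. The constants below depend only on $\sigma$, and in (i) also on $p$.

(i) Let $1<p<\infty$, $\kappa=2\sqrt{p-1}/p$ and $d=(a-\kappa n)_+$. Then
$$
c\big(\beta_p^++e^{c\,d^{3/2}/\sqrt n}\big)\le\mathcal N_p\le C\big(\beta_p^++e^{C d^{3/2}/\sqrt n}\big),
$$
where the upper bound is asserted for $d\le cn$.

(ii) Let $n\ge n_0$. If $a\le n^{3/4}$, then
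$$
\mathcal N_1\asymp\beta_2^++\frac1n\,e^{a^2/(4n)} .
$$
If $a>n^{3/4}$, then $\mathcal N_1\ge cn^{-1}e^{\sqrt n/4}$.

(iii) Always $\mathcal N_H\ge c(\beta_2^++\log n)$. For $\alpha\ge0$ we have $\mathcal N_H\asymp\beta_2^++\log n$.

Consequently, for a UMD$^+$ space and any sequence of shifts $\alpha_n>-n$:

| Norm | Bounded as $n\to\infty$ |
|---|---|
| $\mathcal N_p$ | if and only if $\alpha_n\ge-\frac{2\sqrt{p-1}}{p}\,n-O(n^{1/3})$ |
| $\mathcal N_1$ | if and only if $\max(-\alpha_n,0)^2\le4n\log n+O(n)$ |
| $\mathcal N_H$ | never |

To my knowledge these thresholds are new even for $B=\mathbb C$. Theorem C also shows that the dependence on $B$ in the upper bounds of Theorem A is optimal for every $B$.

Finally, let $\beta_p^{\rm PW}\le\beta_p^+$ be the constant obtained by allowing only Paley–Walsh martingales. The next result answers the UMD$^+$ half of a question in [16, Section 2.4].

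**Corollary D.** We have $\beta_p^+\le C\beta_p^{\rm PW}$ with an absolute constant $C$. Thus dyadic UMD$^+$ and UMD$^+$ coincide.

## 2. Preliminaries

Unless stated otherwise, $c,C>0$ depend only on $\sigma$. For a function $\phi$ of one variable, write $\phi_t(s)=t^{-1}\phi(s/t)$.

**Gaussian norms.** Let $\gamma_i$ be independent real standard Gaussians. For orthonormal $e_i\in H$ put
$$
\Big\|\sum e_i\otimes x_i\Big\|_{\gamma,p}=\Big(\mathbb E\Big\|\sum\gamma_ix_i\Big\|^p\Big)^{1/p}.
$$
The case $p=2$ is the norm $\|\cdot\|_\gamma$ of $\gamma(H,B)$. We use the contraction principle and the following standard facts [15, Chapters 6 and 9].

- $\|\cdot\|_\gamma\le C\|\cdot\|_{\gamma,p}\le C_p\|\cdot\|_\gamma$, with $C$ absolute.
- A bounded operator $U$ between Hilbert spaces acts on these tensors with norm at most $\|U\|$ (the ideal property).
- The $L^p$ norm of a Rademacher sum is at most $\sqrt{\pi/2}$ times that of the corresponding Gaussian sum.
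- The norm of a finite sum $\sum h_i\otimes x_i$ is a continuous function of the $x_i$ and the Gram matrix of the $h_i$.

**The kernel.** Let $k(s)=\frac1{2\pi i}\int e^{sz}\psi(z)\,dz$, integrated upwards along the rays $\arg z=\pm3\pi/4$. Then $k$ is real and its Laplace transform is $\psi$. On these rays $|\psi(z)|\le C\min(|z|,|z|^{-1})^\delta$, where $\delta=\min(\sigma,1)/2$. Hence
$$
|k^{(j)}(s)|\le C_js^{-1-j}\min(s,s^{-1})^\delta\quad(j\ge0),\qquad\int_0^\infty k=0, \tag{2.1}
$$
and $\psi(tA)f=\int_0^\infty k_t(s)T_sf\,ds$.

Expanding $e^{-\sqrt z}$ and using Hankel's formula gives
$$
k(s)=\sum_{j\ge0}\frac{(-1)^j\,s^{-1-(\sigma+j)/2}}{j!\,\Gamma(-(\sigma+j)/2)} .
$$
One of the first two coefficients is nonzero. So $k(s)$ is nonzero and of constant sign for large $s$.

**The square function.** Choose an orthonormal basis $(e_i)$ of $H$ that is a union of bases of the spaces $L^2([2^j,2^{j+1}),dt/t)$. Let $P_N$ be the projection onto the span of $e_1,\dots,e_N$. Define
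$$
K_N(s)=P_N[t\mapsto k_t(s)],\qquad S_Nf=\int_0^\infty K_N(s)\otimes T_sf\,ds,\qquad \mathcal G_Af=\sup_N\|S_Nf\|_\gamma .
$$
The supremum is an increasing limit. Each $K_N$ is integrable. By (2.1) and the dilation invariance of $dt/t$,
$$
\Big\|\int_0^sK_N\Big\|_H+s\|K_N(s)\|_H+s^2\|K_N'(s)\|_H\le C \tag{2.2}
$$
uniformly in $s$ and $N$.

This agrees with the definition in [3]. If $t\mapsto\psi(tA)f(x)$ represents an element of $\gamma(H,B)$, its norm is $\mathcal G_Af(x)$. Conversely, suppose $\mathcal G_A$ satisfies a weak or strong bound on $L^p(B)$. For $f\in L^p\otimes B$, the sequence $S_Nf(x)$ converges a.e., since for finite-dimensional targets its boundedness implies its convergence. By density and the maximal bound, it converges a.e. in $\gamma(H,B)$ for every $f\in L^p(B)$. The limit represents $t\mapsto\psi(tA)f(x)$.

**A test kernel.** Choose the sign and a small $r_0$ so that $\ell=\pm\int_{r_0}^{2r_0}k_t\,dt/t$ is strictly positive on $[1,\infty)$. The function $\ell$ is continuous and integrable. For scalar $f$, Cauchy–Schwarz gives
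$$
\Big|\int_0^\infty\ell_r(s)T_sf\,ds\Big|\le\mathcal G_Af\qquad(r>0). \tag{2.3}
$$

## 3. A weak type theorem for contraction semigroups

**Theorem 3.1.** Let $B,Y$ be arbitrary Banach spaces and let $(T_s)$ be a $C_0$-semigroup of contractions on $L^1(X;B)$. Let $K$ be an integrable $C^1$ function on $(0,\infty)$ whose values are bounded operators from $B$ to $Y$. Put $Sf=\int_0^\infty K(s)T_sf\,ds$. Suppose that, for some $M>0$,
$$
\Big\|\int_0^sK\Big\|+s\|K(s)\|+s^2\|K'(s)\|\le M\qquad(s>0) \tag{3.1}
$$
and $\|Sg\|_2\le M\|g\|_2$ for all $g\in L^1(B)\cap L^\infty(B)$. Then
$$
\|Sf\|_{1,\infty}\le CM\|f\|_1
$$
with an absolute constant $C$.

We use a Banach-valued Brézis–Strauss decomposition. Radial truncation is used in the Hilbert case in [2], and decomposing with respect to a square root of the generator is the idea of [22].

**Lemma 3.2.** Let $R$ be an operator on $L^1(X;B)$ with $\|R\|<1$. Let $f\in L^1(X;B)$ and $h>0$. There are $g,u\in L^1(X;B)$ such that
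$$
f=g+(I-R)u,\qquad\|g\|_\infty\le h,\qquad h\,\mu\{u\ne0\}\le\|g\|_1\le\|f\|_1 .
$$

*Proof.* The map $\Theta(x)=(1-h/\|x\|)_+x$, with $\Theta(0)=0$, is $1$-Lipschitz on $B$. Indeed, if $\|x\|\ge\|y\|>h$, then
$$
\Theta(x)-\Theta(y)=\Big(1-\frac h{\|x\|}\Big)(x-y)+\frac h{\|x\|}\big(\|x\|-\|y\|\big)\frac y{\|y\|},
$$
which has norm at most $\|x-y\|$. If $\|y\|\le h$, then $\|\Theta(x)-\Theta(y)\|=(\|x\|-h)_+\le\|x-y\|$.

Banach's fixed point theorem gives $u\in L^1(X;B)$ with $u=\Theta(f+Ru)$. Put $g=f+Ru-u$. Pointwise, $\|g\|\le h$, with equality where $u\ne0$, and $\|g\|+\|u\|=\|f+Ru\|$. Integrating gives $\|g\|_1+\|u\|_1\le\|f\|_1+\|u\|_1$. ∎

*Proof of Theorem 3.1.* **Regularization.** Fix a smooth $\eta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $\epsilon>0$ put
$$
F(s)=\eta(s/\epsilon)\int_0^sK,\qquad\widetilde K=F',\qquad\widetilde T_s=e^{-\epsilon s}T_s,\qquad\widetilde S=\int_0^\infty\widetilde K(s)\widetilde T_s\,ds .
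$$
The functions $F$ and $\widetilde K$ are zero on $(-\infty,\epsilon]$, and $\widetilde K$ satisfies (3.1) with $CM$ in place of $M$. Moreover $\|\widetilde K-K\|_{L^1}\le C\int_0^{2\epsilon}\|K\|$. We can therefore fix $\epsilon$ so that $\|S-\widetilde S\|_{L^1\to L^1}\le M$.

**Decomposition.** Let $d\nu=1_{\{s>\epsilon\}}s^{-3/2}ds$, and let $m$ be its total mass. Given $\lambda>0$, apply Lemma 3.2 with $R=m^{-1}\int\widetilde T_s\,d\nu(s)$ and $h=\lambda/M$. With $w=u/m$ and $\Omega=\{w\ne0\}$,
$$
f-g=\int(w-\widetilde T_sw)\,d\nu(s). \tag{3.2}
$$
Since $w$ vanishes off $\Omega$ and $\widetilde T_s$ is contractive,
$$
2\|f\|_1\ge\|1_\Omega(f-g)\|_1\ge\int\big(\|w\|_1-\|1_\Omega\widetilde T_sw\|_1\big)\,d\nu(s)\ge\int\|1_{\Omega^c}\widetilde T_sw\|_1\,d\nu(s). \tag{3.3}
$$

**The bad part.** By (3.2) and the semigroup law,
$$
\widetilde S(f-g)=\int_\epsilon^\infty D(s)\widetilde T_sw\,ds,\qquad D(s)=\int_\epsilon^\infty\big(\widetilde K(s)-\widetilde K(s-r)\big)r^{-3/2}\,dr .
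$$
We claim that $\|D(s)\|\le CMs^{-3/2}$. Put $\rho=\max(\epsilon,s/2)$. For $\epsilon<r<\rho$ we have $\|\widetilde K(s)-\widetilde K(s-r)\|\le CMr/s^2$, so this range contributes at most $CMs^{-3/2}$. After integration by parts, the range $r>\rho$ contributes
$$
2\rho^{-1/2}\widetilde K(s)-\rho^{-3/2}F(s-\rho)+\frac32\int_\rho^\infty F(s-r)r^{-5/2}\,dr .
$$
Since $\|F\|\le CM$ and $\rho\ge s/2$, the claim follows.

The operators $D(s)$ act pointwise on $X$. Hence (3.3) and the choice of $\epsilon$ give $\|1_{\Omega^c}S(f-g)\|_1\le CM\|f\|_1$.

**Conclusion.** Using $\|g\|_2^2\le h\|f\|_1$, we obtain
$$
\mu\{\|Sf\|>\lambda\}\le\mu(\Omega)+\frac{4M^2\|g\|_2^2}{\lambda^2}+\frac2\lambda\|1_{\Omega^c}S(f-g)\|_1\le\frac{CM}\lambda\|f\|_1 .\qquad∎
$$

## 4. Proof of Theorem A and Corollary D

A *Paley–Walsh sum* is $M=\sum_{j=1}^Jr_jv_j$, where the $r_j$ are independent signs and $v_j$ is a $B$-valued function of $r_1,\dots,r_{j-1}$. Thus $\beta_p^{\rm PW}$ is the best constant in $\|\sum\varepsilon_jv_j\|_p\le\beta_p^{\rm PW}\|M\|_p$.

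We first pass from signs to Gaussians without losing a cotype constant.

**Lemma 4.1.** We have $\|\sum\gamma_jv_j\|_p\le C\beta_p^{\rm PW}\|M\|_p$, with $C$ absolute.

*Proof.* Take a simple random walk with steps $\xi_i$. Let $\tau_0=0$, and let $\tau_j$ be the first time after $\tau_{j-1}$ at which the walk has moved by $\pm2$. Call this displacement $2r_j$. By symmetry, all the variables $r_j$ and $\tau_j-\tau_{j-1}$ are independent. Also $\mathbb P(\tau_j-\tau_{j-1}=2l)=2^{-l}$ for $l\ge1$.

Put $w_i=v_j$ for $\tau_{j-1}<i\le\tau_j$, and $w_i=0$ for $i>\tau_J$. This sequence is predictable and $\sum\xi_iw_i=2M$. Apply the definition of $\beta_p^{\rm PW}$ to the partial sums. Dominated convergence gives
$$
\Big\|\sum_j\eta_jv_j\Big\|_p\le2\beta_p^{\rm PW}\|M\|_p,\qquad\eta_j=\sum_{\tau_{j-1}<i\le\tau_j}\varepsilon_i .
$$
The $\eta_j$ are symmetric, independent, and independent of $(r_j)$. They satisfy $\mathbb P(|\eta_j|\ge2l)\ge8^{-l}$. So there is an absolute $C_0\ge1$ such that $\mathbb P(|\gamma_j|>t)\le C_0\mathbb P(|\eta_j|>t)$ for all $t\ge0$.

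Let $\delta_j$ be independent Bernoulli variables of mean $1/C_0$. Then $|\delta_j\gamma_j|$ is stochastically dominated by $|\eta_j|$. Jensen's inequality, coupling and the contraction principle give
$$
\Big\|\sum\gamma_jv_j\Big\|_p\le C_0\Big\|\sum\delta_j\gamma_jv_j\Big\|_p\le C_0\Big\|\sum\eta_jv_j\Big\|_p .\qquad∎
$$

Next we treat translations on the line, by averaging over dyadic grids as in [24]. Let $Y_p$ be $P_NH\otimes B$ with the norm $\|\cdot\|_{\gamma,p}$. Extend $k$ and $K_N$ by zero to the negative half-line.

**Lemma 4.2.** We have $\|K_N*f\|_{L^p(\mathbb R;Y_p)}\le C\beta_p^{\rm PW}\|f\|_{L^p(\mathbb R;B)}$.

*Proof.* **Two model kernels.** Let $\mathfrak h=1_{[0,1/2)}-1_{[1/2,1)}$, $\omega^1(u)=1$ and $\omega^2(u)=1-2u$. For $\nu=1,2$ define
$$
\phi^\nu(s)=\int_0^1\omega^\nu(u)\,\mathfrak h(u-s)\,du .
$$
Fix $\rho>0$, $J\in\mathbb N$ and $y\in\mathbb R$. Consider the intervals $I=y+\rho2^j[m,m+1)$ with $|j|\le J$ and $m\in\mathbb Z$. Let $\mathfrak h_I$ and $\omega_I^\nu$ be the affine copies on $I$ of $\mathfrak h$ and $\omega^\nu$. For $x\in I$ with $|I|=\rho2^j$, put $v_j(x)=|I|^{-1}\int f\mathfrak h_I$.

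On each largest interval, the Haar expansion with these coefficients is a Paley–Walsh sum, ordered from large scales to small. It is a difference of two conditional expectations of $f$. Lemma 4.1 therefore gives $\|\sum\gamma_jv_j\|_p\le C\beta_p^{\rm PW}\|f\|_p$.

By the contraction principle we may multiply $v_j(x)$ by $\omega_I^\nu(x)$. The average of this product over $y\in[0,\rho2^J)$ is $\phi^\nu_{\rho2^j}*f(x)$. Thus
$$
\Big\|\sum_{|j|\le J}\gamma_j\,\phi^\nu_{\rho2^j}*f\Big\|_p\le C\beta_p^{\rm PW}\|f\|_p . \tag{4.1}
$$

**Synthesis of $k$.** The function $\phi^1$ is odd and $\phi^2$ is even. For $s>0$,
$$
\phi^1(s)=(1-s)_+-(1-2s)_+,\qquad\phi^2(s)=2(\tfrac14-s^2)_+-s(1-s)_+ .
$$
Write $\mathcal M\phi(\tau)=\int_0^\infty\phi(s)s^{i\tau}ds$ and $z=i\tau$. Then
$$
\mathcal M\phi^1=\frac{1-2^{-1-z}}{(1+z)(2+z)},\qquad
\mathcal M\phi^2=\frac{2^{-z}(2+z)-(2+2z)}{2(1+z)(2+z)(3+z)} .
$$
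The first numerator has modulus at least $1/2$. The second has a simple zero at $\tau=0$, and elsewhere its modulus is at least $|2+2i\tau|-|2+i\tau|>0$.

By (2.1), $\mathcal Mk$ is a Schwartz function vanishing at $0$. Hence both quotients $\mathcal Mk/(2\mathcal M\phi^\nu)$ are Schwartz functions. Fourier inversion gives real functions $m^\nu$, with $u\mapsto m^\nu(e^u)$ Schwartz, such that
$$
\int_0^\infty m^\nu(\rho)\,\phi^\nu_\rho\,\frac{d\rho}\rho=\frac k2\qquad\text{on }(0,\infty).
$$
By parity, the sum of these two integrals equals $k$ on all of $\mathbb R$. Consequently
$$
K_N*f=\sum_{\nu=1}^2\int_1^2\sum_{j\in\mathbb Z}P_N\big[t\mapsto m^\nu(\rho2^j/t)\big]\otimes\big(\phi^\nu_{\rho2^j}*f\big)\,\frac{d\rho}\rho ,
$$
with absolute convergence in $L^p(\mathbb R;Y_p)$.

The Gram matrix of the functions $m^\nu(\rho2^j/\cdot)$ is $O((1+|j-j'|)^{-2})$, uniformly in $\rho$. These functions are therefore the images of the unit vectors under an operator $\ell^2(\mathbb Z)\to H$ of norm at most $C$. The ideal property and (4.1) finish the proof. ∎

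**The upper bound in Theorem A(a).** We use the dilation theorem of Akcoglu–Sucheston, Coifman–Rochberg–Weiss and Peller [1, 9, 23]. It states that a regular contraction $T$ on $L^p$, $1<p<\infty$, satisfies $T^j=QU^jV$ for all $j\ge0$. Here $U$ is an invertible operator on another $L^p$ space, and $Q,V,U,U^{-1}$ are regular contractions.

Let $(L_j)_{j\ge0}$ be a summable sequence of operators $B\to Y$. The transference argument of [10] gives
$$
\Big\|\sum_jL_jT^j\Big\|_{L^p(B)\to L^p(Y)}\le\|L*\|_{\ell^p(\mathbb Z;B)\to\ell^p(\mathbb Z;Y)} . \tag{4.2}
$$
Indeed, by truncation we may assume $L_j=0$ for $j>J$. Applying the convolution bound pointwise to $(U^{-i}F)_{-J\le i\le I}$ gives
$$
(I+1)\Big\|\sum_jL_jU^jF\Big\|_p^p\le(I+J+1)\,\|L*\|^p\,\|F\|_p^p .
$$
Now let $I\to\infty$ and compose with $V$ and $Q$.

Take $T=T_\delta$ and $L_j=\int K_N(s)(1-|s/\delta-j|)_+\,ds$. Convolution with $(L_j)$ is the compression of convolution with $K_N$ to step functions on the grid $\delta\mathbb Z$, so Lemma 4.2 bounds its norm. By strong continuity, $\sum_jL_j\otimes T_{j\delta}f\to S_Nf$ as $\delta\to0$. Hence (4.2) yields
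$$
\|S_Nf\|_{L^p(X;Y_p)}\le C\beta_p^{\rm PW}\|f\|_{L^p(B)} . \tag{4.3}
$$
Since $\|\cdot\|_\gamma\le C\|\cdot\|_{\gamma,p}$, the upper bound follows by monotone convergence.

**The reverse bound.** The transposed semigroup is a $C_0$-semigroup of regular contractions on $L^{p'}$. Let $S_N'$ be its truncated square function. For scalar $f\in L^p$ and $h\in L^{p'}$, the scalar upper bounds, Parseval's identity and the Calderón reproducing formula [13, Theorem 5.2.6] give
$$
\lim_N\int_X\langle S_Nf,S_N'h\rangle\,d\mu=\int_0^\infty\langle\psi(tA)^2f,h\rangle\frac{dt}t=\|\psi\|_H^2\,\langle f-\Pi f,h\rangle .
$$
By linearity this holds for $f\in L^p(B)$ and $h\in L^{p'}\otimes B^*$. Pointwise, $|\langle S_Nf,S_N'h\rangle|\le\|S_Nf\|_\gamma\|S_N'h\|_\gamma$. Apply Hölder's inequality and the upper bound for $B^*$. Such functions $h$ norm $L^p(B)$, so the reverse bound follows.

**Theorem A(b).** An operator that is contractive on $L^1$ and $L^\infty$ is dominated by a positive operator with the same property [11, Section VIII.6]. So $(T_s)$ consists of regular contractions on $L^2$, and it is strongly continuous there by interpolation. By (2.2) and (4.3), Theorem 3.1 applies to $S_N$ with $M=C\beta_2^+$. Let $N\to\infty$. ∎

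**Proof of Corollary D.** Take $\sigma=1$. Let $d_1,\dots,d_J$ be martingale differences for conditional expectations $E_0,\dots,E_J$. Following Stein's construction of a semigroup from a filtration, put $A=\sum_{j=1}^Jl^j(I-E_{j-1})$, where $l>1$. Then
$$
e^{-sA}=\prod_j\big(e^{-sl^j}I+(1-e^{-sl^j})E_{j-1}\big)
$$
is a positive contraction, and $Ad_j=\lambda_jd_j$ with $\lambda_j=l+\dots+l^j$. Letting $N\to\infty$ in (4.3) gives
$$
\Big\|\,\Big\|\sum_j\psi(\lambda_j\cdot)\otimes d_j\Big\|_{\gamma,p}\Big\|_p\le C\beta_p^{\rm PW}\Big\|\sum_jd_j\Big\|_p .
$$
As $l\to\infty$, the Gram matrix of the $\psi(\lambda_j\cdot)$ tends to $\|\psi\|_H^2I$. The left side therefore tends to $\|\psi\|_H\|\sum\gamma_jd_j\|_p$, which is at least $c\|\sum\varepsilon_jd_j\|_p$. ∎

## 5. Necessity of UMD$^+$

From now on $A=\mathcal L+\alpha$.

**Proposition 5.1.** For all $n\ge1$ and $\alpha>-n$,
$$
\mathcal N_p\ge c_{p,\sigma}\,\beta_p^+,\qquad\min(\mathcal N_1,\mathcal N_H)\ge c_\sigma\,\beta_2^+ .
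$$

*Proof.* By Corollary D it suffices to bound $\beta^{\rm PW}$. We use Bourgain's separation of frequencies [6] and Burkholder's good-$\lambda$ method [8].

Realize a Paley–Walsh sum $M=\sum_{j\le J}r_jv_j$ on $\mathbb T^J$ by taking $r_j=r(\theta_j)$, where $r=\operatorname{sgn}\cos$. Put
$$
V_j=\Big(\mathbb E_\gamma\Big\|\sum_{i\le j}\gamma_iv_i\Big\|^2\Big)^{1/2},\qquad V=V_J .
$$
Fix a ball $Q$, and let $f_l(x)=1_Q(x)M(lx_1,l^2x_1,\dots,l^Jx_1)$. For $x$ uniform in $Q$, the point $(lx_1,\dots,l^Jx_1)$ equidistributes in $\mathbb T^J$ as $l\to\infty$, by the Riemann–Lebesgue lemma.

**Step 1: the limit law.** Let $\Psi(\theta)=\sum_{m\ne0}\hat r(m)e^{im\theta}\psi(m^2\cdot)$, a nonzero element of $L^2(\mathbb T;H)$. We claim that the law of $\mathcal G_Af_l$ on $Q$ converges to the law of
$$
Z=\Big(\mathbb E_\gamma\Big\|\sum_j\gamma_j\|\Psi(\theta_j)\|_H\,v_j\Big\|^2\Big)^{1/2}.
$$

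First, for $\chi\in L^2(\mathbb R^n)$,
$$
\int_0^\infty\big\|(\psi(tA)-\psi(t\xi^2))(\chi e^{i\xi x_1})\big\|_2^2\,\frac{dt}t\longrightarrow0\qquad(|\xi|\to\infty). \tag{5.1}
$$
To see this, note that $\|\psi(\lambda\cdot)-\psi(\xi^2\cdot)\|_H\le C\min(1,|\lambda/\xi^2-1|)$ for $\lambda>0$. For $\chi\in C_c^\infty$ we have $\|(\xi^{-2}A-1)(\chi e^{i\xi x_1})\|_2\to0$. The spectral theorem and density give (5.1).

For $m\in\mathbb Z^J\setminus\{0\}$, let $j(m)$ be the index of its last nonzero coordinate. For a mean-zero trigonometric polynomial $P$ define
$$
P^\sharp(\theta)=\bigoplus_{j=1}^J\ \sum_{j(m)=j}\psi(m_j^2\cdot)\otimes e^{im\cdot\theta}\hat P(m)\ \in\ \gamma(H^J,B).
$$
If $j(m)=j$, then $\sum_im_il^i\sim m_jl^j$. The functions $\psi(m_j^2l^{2j}\cdot)$ belonging to different $j$ are asymptotically orthogonal. So (5.1) shows that, with $P$ in place of $M$, the limit law is that of $\|P^\sharp\|_\gamma$.

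Now approximate $M$ in $L^2$ by its Fourier sums. All values lie in one finite-dimensional space, where both $\mathcal G_A$ and $P\mapsto P^\sharp$ are $L^2$-bounded. The function $\|M-P\|^2$ is bounded and a.e. continuous, so equidistribution applies to it. The conclusion therefore passes to $M$. Since $M^\sharp=\bigoplus_j\Psi(\theta_j)\otimes v_j$ has norm $Z$, the claim follows.

**Step 2: comparison of $Z$ and $V$.** Both $r$ and $\Psi$ change sign under $\theta\mapsto\theta+\pi$. Hence the variables $u_j=\min(1,\|\Psi(\theta_j)\|_H)$ are independent of all the $r_i$. Let $c_1=\mathbb Eu_j>0$ and $Z'=(\mathbb E_\gamma\|\sum\gamma_ju_jv_j\|^2)^{1/2}$.

The contraction principle gives $Z'\le\min(V,Z)$, and Jensen's inequality gives $\mathbb E(Z'\mid r_1,\dots,r_J)\ge c_1V$. So $Z'\ge c_1V/2$ with conditional probability at least $c_1/2$. Therefore
$$
\mathbb P(V>\lambda)\le\frac2{c_1}\,\mathbb P(Z>c_1\lambda/2). \tag{5.2}
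$$
Step 1 gives $\|Z\|_p\le\mathcal N_p\|M\|_p$. Hence $\|V\|_p\le C\mathcal N_p\|M\|_p$, which proves the first assertion.

**Step 3: the endpoints.** Let $\mathcal N=\min(\mathcal N_1,\mathcal N_H)$. The mean of $f_l$ on $Q$ tends to zero. Subtracting it on $Q$ does not change the limit law, and leaves $2|Q|\,\|M\|_\infty$ times an atom. Either endpoint bound therefore gives $\lambda\mathbb P(Z>\lambda)\le2\mathcal N\|M\|_\infty$. By (5.2), every Paley–Walsh sum satisfies
$$
\lambda\,\mathbb P(V>\lambda)\le D\|M\|_\infty,\qquad D=C\mathcal N. \tag{5.3}
$$

Let $M_j$ be the partial sums of $M$, and put $w_j=\max_{i\le j}(\|M_{i-1}\|+\|v_i\|)$. Both $V_j$ and $w_j$ are predictable and nondecreasing. For $\delta,\lambda>0$ define
$$
v_j'=v_j1_{\{V_j>\lambda,\ w_j\le\delta\lambda\}} .
$$
The retained indices form an interval, so $\|\sum r_jv_j'\|_\infty\le2\delta\lambda$. On $\{V>2\lambda,\ w_J\le\delta\lambda\}$, the corresponding quantity $V'$ exceeds $\lambda$.

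Apply (5.3) conditionally on each atom of $\sigma(r_1,\dots,r_{j-1})$ on which $j$ is the first index with $V_j>\lambda$. This gives
$$
\mathbb P(V>2\lambda,\ w_J\le\delta\lambda)\le2\delta D\,\mathbb P(V>\lambda).
$$
Take $\delta=1/(16D)$ and integrate against $\lambda\,d\lambda$ to get $\|V\|_2\le CD\|w_J\|_2$. Since $w_J\le3\max_j\|M_j\|$, Doob's inequality gives $\beta_2^{\rm PW}\le C\mathcal N$. ∎

## 6. Dependence on the dimension

Write $W_s=e^{-s\mathcal L}$, $T_s=e^{-\alpha s}W_s$, $\mathsf c=\cosh2s$ and $\mathsf s=\sinh2s$. Mehler's formula reads
$$
W_s(x,y)=(2\pi\mathsf s)^{-n/2}\exp\Big(-\frac{\mathsf c}{2\mathsf s}\Big|x-\frac y{\mathsf c}\Big|^2-\frac{\mathsf s}{2\mathsf c}|y|^2\Big). \tag{6.1}
$$
This kernel is symmetric and is dominated by the kernel of $e^{s\Delta}$. For $\varphi_b(x)=e^{-b|x|^2/2}$ with $\mathsf c+b\mathsf s>0$, it gives
$$
W_s\varphi_b=(\mathsf c+b\mathsf s)^{-n/2}\varphi_{b'},\qquad b'=\frac{b\mathsf c+\mathsf s}{\mathsf c+b\mathsf s}. \tag{6.2}
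$$
Taking $b=0$ shows that $\|W_s\|_{p\to p}\le\mathsf c^{-n/2}$ for $1\le p\le\infty$.

For $0\le a_0<a<n$, estimate (2.2) gives the pointwise bound
$$
\mathcal G_{\mathcal L-a}f\le\mathcal G_{\mathcal L-a_0}f+C\int_0^\infty(e^{as}-e^{a_0s})\,W_s(\|f\|_B)\,\frac{ds}s . \tag{6.3}
$$

Proposition 5.1 supplies the terms $\beta^+\ge1$ in all the lower bounds of Theorem C. For the remaining lower bounds we may test on scalar functions.

### 6.1. Proof of Theorem C(i)

In this subsection constants may depend on $p$. Put $q=p'$ and $\vartheta=1/p-1/q$, so that $\kappa^2+\vartheta^2=1$. The next lemma is an instance of the principle that Gaussian kernels have Gaussian maximizers [19]. We prove it directly.

**Lemma 6.1.** For $1<p<\infty$,
$$
\|W_s\|_{p\to p}=\exp\Big(-n\int_0^s\sqrt{\kappa^2+\vartheta^2\tanh^22r}\;dr\Big).
$$

*Proof.* Let $u=u(s)$ solve
$$
\frac{\mathsf c\sinh u}{\mathsf c\cosh u+\mathsf s}=\vartheta . \tag{6.4}
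$$
The left side has positive $u$-derivative and runs from $-1$ to $1$, so $u(s)$ is unique and smooth for $s\ge0$. Put $b=e^u$. By (6.2) and (6.4), there are positive constants $A_1,A_2$ with
$$
W_s\varphi_b=A_1\varphi_{1/b}^{\,q-1},\qquad W_s\varphi_{1/b}=A_2\varphi_b^{\,p-1}.
$$
For $f\ge0$, Hölder's inequality gives $(W_sf)^p\le(W_s\varphi_b)^{p-1}W_s(f^p\varphi_b^{1-p})$. Integrating, $\|W_sf\|_p^p\le A_1^{p-1}A_2\|f\|_p^p$, with equality for $f=\varphi_b$. Thus
$$
\|W_s\|_{p\to p}=\frac{\langle W_s\varphi_b,\varphi_{1/b}\rangle}{\|\varphi_b\|_p\|\varphi_{1/b}\|_q}
=\bigg(\frac{p^{1/p}q^{1/q}e^{\vartheta u}}{2(\mathsf c\cosh u+\mathsf s)}\bigg)^{n/2}.
$$
This expression equals $1$ at $s=0$, and its partial derivative in $u$ vanishes by (6.4). Therefore
$$
-\frac d{ds}\log\|W_s\|_{p\to p}=n\,\frac{\mathsf s\cosh u+\mathsf c}{\mathsf c\cosh u+\mathsf s}=n\sqrt{1-\vartheta^2/\mathsf c^2}.
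$$
The last step uses (6.4) and $(\mathsf c\cosh u+\mathsf s)^2-(\mathsf s\cosh u+\mathsf c)^2=\sinh^2u$. ∎

If $\alpha\ge-\kappa n$, then $T_s$ is a positive contraction on $L^p$, and Theorem A gives $\mathcal N_p\le C\beta_p^+$. This settles the case $d=0$, which includes $p=2$.

Now let $p\ne2$ and $a=\kappa n+d$ with $d>0$. By Lemma 6.1,
$$
\|T_s\|_{p\to p}=\|T_s\|_{q\to q}=e^{ds-n\Lambda(s)},\qquad c_2\min(s^3,s)\le\Lambda(s)\le C_2s^3 .
$$

**Upper bound.** Suppose $d\le c_2n/2$, and put $\delta=dn^{-1/3}$. The $L^p$ norm of the error operator in (6.3), with $a_0=\kappa n$, is at most
$$
Cd\int_0^\infty e^{ds-n\Lambda(s)}ds\le C\delta\int_0^\infty e^{\delta u-c_2u^3}du+Cd\int_1^\infty e^{-c_2ns/2}ds\le Ce^{C\delta^{3/2}} .
$$

**Lower bound.** Put $t=(d/(2C_2n))^{1/2}$. Then $\|T_t\|_{p\to p}\ge e^{td/2}$ and $td\asymp d^{3/2}/\sqrt n$. Since $\mathcal N_p\ge c$, we may assume that $td$ is large, in particular $td\ge4$.

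We pass from $T_t$ to a time average by a positivity argument in the spirit of Weis [25]. Let $\epsilon=1/d$. For $f,h\ge0$ put
$$
\tilde f=\Big(\int_0^\epsilon(T_uf)^p\,du\Big)^{1/p},\qquad\tilde h=\Big(\int_0^\epsilon(T_vh)^q\,dv\Big)^{1/q}.
$$
Then $\|\tilde f\|_p\|\tilde h\|_q\le e^2\epsilon\|f\|_p\|h\|_q$. Substituting $s=t-u-v$ and applying Hölder's inequality in $u$ under the positive kernel $T_s(x,y)$, we get
$$
\epsilon^2\langle T_tf,h\rangle=\int_0^\epsilon\!\!\int_0^\epsilon\langle T_{t-u-v}T_uf,T_vh\rangle\,du\,dv\le\int_{t/2}^t\langle T_s\tilde f,\tilde h\rangle\,ds .
$$
Hence $\|\int_{t/2}^tT_s\,ds\|_{p\to p}\ge e^{-2}d^{-1}e^{td/2}$.

The kernel $\ell_{t/4}$ is positive on $[t/4,\infty)$ and at least $c/t$ on $[t/2,t]$. By (2.3),
$$
\mathcal N_p\ge\frac c{td}\,e^{td/2}-\|\ell\|_1e^{td/4}\ge e^{td/4}
$$
when $td$ is large. ∎

### 6.2. Proof of Theorem C(ii)

Throughout, $n$ is large. The function $\Phi(s)=\frac12\log\cosh2s$ is convex, and
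$$
s^2-\tfrac23s^4\le\Phi(s)\le s^2,\qquad\|W_s\|_{1\to1}\le e^{-n\Phi(s)} .
$$

**Upper bound.** Put $L=a^2/n$. By Theorem A(b) and (6.3), it suffices to prove
$$
\Big\|\int_0^\infty(e^{as}-1)W_sf\,\frac{ds}s\Big\|_{1,\infty}\le C\big(1+n^{-1}e^{L/4}\big) \tag{6.5}
$$
for $0\le f\in L^1\cap L^2$ with $\|f\|_1=1$. The left side increases with $a$, so we may assume $\sqrt n\le a\le n^{3/4}$. We split the integral at $s_1=a/(16n)$ and $s_2=4a/n$.

*The range $s\ge s_2$.* By convexity, $n\Phi(s)\ge ns\Phi(s_2)/s_2\ge2as$. This range therefore has $L^1$ norm at most $\int_{s_2}^\infty e^{-as}ds/s\le1$. Since $ns_2^4\le256$, we also obtain
$$
\int_0^\infty e^{as-n\Phi(s)}ds\le C\int_0^\infty e^{as-ns^2}ds+\frac1a\le Cn^{-1/2}e^{L/4}. \tag{6.6}
$$

*The range $s\le s_1$.* This part is pointwise at most $ae^{L/16}w$, where $w=\mathcal L^{-1}f$. Test the equation $\mathcal Lw=f$ with $v=\min(w,\lambda)$. Since $\mathcal L\ge n$,
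$$
n\lambda^2|\{w>\lambda\}|\le\int\big(|\nabla v|^2+|x|^2v^2\big)\le\int fv\le\lambda .
$$
So the weak norm of this part is at most
$$
\frac an\,e^{L/16}\le Cn^{-1/2}e^{L/8}\le C\big(1+n^{-1}e^{L/4}\big).
$$

*The range $s_1<s<s_2$, on $|x|^2>10a$.* By (6.2), $W_s\varphi_{-\tanh2s}$ is the constant $e^{n\Phi(s)}$. In this range $\tanh2s\ge s$ and $n\Phi(s)\le4as$. Hence
$$
\int_{|x|^2>10a}W_sf\le e^{-5a\tanh2s+n\Phi(s)}\le e^{-as}.
$$
This part has $L^1$ norm at most $\log(s_2/s_1)=\log64$.

*The range $s_1<s<s_2$, on $|x|^2\le10a$.* This part is at most $u/s_1$, where
$$
u=(\mathcal L-a)^{-1}f=\int_0^\infty e^{as}W_sf\,ds .
$$
Let $s_0=n^{-1/2}$ and $b=\frac12\tanh2s_0\in[s_0/2,s_0]$. By (6.2),
$$
(a-|x|^2)_+\le b^{-1}e^{b(a-|x|^2)}\le2e\sqrt n\,e^{as_0}W_{s_0}1(x).
$$
The semigroup law and (6.6) now give $\int(a-|x|^2)_+u\le Ce^{L/4}$.

Test the equation $-\Delta u=f+(a-|x|^2)u$ with $v=\min(u,\lambda)$. Hardy's inequality gives
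$$
\frac{(n-2)^2}4\int\frac{v^2}{|x|^2}\le\int|\nabla v|^2=\int\big(f+(a-|x|^2)u\big)v\le C\lambda e^{L/4}.
$$
Thus $\lambda\,|\{u>\lambda,\ |x|^2\le10a\}|\le Can^{-2}e^{L/4}$. Dividing by $s_1$ bounds the weak norm of this part by $Cn^{-1}e^{L/4}$. This proves (6.5).

**Lower bound.** We may assume $a>0$. Put $a_0=\min(a,n/2)$. Both lower bounds in (ii) follow from
$$
\mathcal N_1\ge cn^{-1}e^{a_0^2/(4n)} . \tag{6.7}
$$
Apply (2.3) to an approximate identity at the origin. Fatou's lemma gives, for each $r>0$,
$$
\|U_r\|_{1,\infty}\le\mathcal N_1,\qquad U_r(x)=\int_0^\infty\ell_r(s)e^{as}W_s(x,0)\,ds .
$$
Define $t$ by $\tanh2t=a_0/n$. Then $nt\le a_0$ and $\sinh2t\le4t$. Put
$$
\Sigma=\{a_0/2\le|x|^2\le a_0\},\qquad E=e^{at}(2\pi e\sinh2t)^{-n/2}.
$$

For $|x_0|^2=a_0$, the function $s\mapsto\log(e^{a_0s}W_s(x_0,0))$ has derivative $a_0\coth^22s-n\coth2s$. This vanishes at $s=t$, and the second derivative has modulus at most $n/(2t^2)$ for $s\ge t$. Also $e^{at}W_t(x_0,0)=E$, and $W_s(x,0)$ decreases in $|x|$. Therefore
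$$
e^{as}W_s(x,0)\ge e^{-1/4}E\qquad(x\in\Sigma,\ \ t\le s\le t+t/\sqrt n).
$$

For $x\in\Sigma$ and $s=\tau t\le t$, domination by the heat kernel gives
$$
e^{as}W_s(x,0)\le E\Big(\sqrt{2e/\tau}\;e^{-1/(8\tau)}\Big)^n .
$$
This is at most $2^{-n}E$ when $\tau\le\tau_0$, for an absolute constant $\tau_0\in(0,1)$.

Take $r=\tau_0t$. Then $\ell_r$ is positive on $[r,\infty)$ and at least $c/t$ on $[t,2t]$. So on $\Sigma$,
$$
U_r\ge\big(cn^{-1/2}-2^{-n}\|\ell\|_1\big)E\ge c'n^{-1/2}E .
$$
Stirling's formula gives $|\Sigma|\ge cn^{-1/2}(2\pi e\tanh2t)^{n/2}$. Hence
$$
\mathcal N_1\ge cn^{-1}e^{a_0t-n\Phi(t)} .
$$
Finally, $t$ maximizes $a_0s-n\Phi(s)$, and this function is at least $a_0s-ns^2$, whose maximum is $a_0^2/(4n)$. This proves (6.7). ∎

### 6.3. Proof of Theorem C(iii)

**Upper bound for $\alpha\ge0$.** Each $S_N$ is bounded on $L^1$, so it suffices to treat an atom $f$. Let its ball $Q$ have radius $R$. Theorem A and Cauchy–Schwarz give $\int_Q\mathcal G_Af\le C\beta_2^+$.

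Let $Y$ be uniform in $Q$, and let $Z$ be an independent standard Gaussian vector. For fixed $z$ we have $\mathbb P(Y+z\notin Q)\le n|z|/R$. Hence
$$
\|1_{Q^c}W_sf\|_1\le\mathbb P\big(Y+\sqrt{2s}\,Z\notin Q\big)\le\min\big(1,\ n^{3/2}\sqrt{2s}/R\big).
$$

By (6.1), $W_s(\cdot,y)$ is $\mathsf c^{-n/2}e^{-\mathsf s|y|^2/(2\mathsf c)}$ times the Gaussian density with mean $y/\mathsf c$ and covariance $(\mathsf s/\mathsf c)I$. Its derivative in $y$ along any unit vector therefore has $L^1$ norm at most
$$
\mathsf c^{-n/2}\Big(\sqrt{\mathsf s/\mathsf c}+1/\sqrt{\mathsf s\mathsf c}\Big)\le2/\sqrt{\mathsf s}\le C/\sqrt s .
$$
Since $f$ has mean zero, $\|W_sf\|_1\le CR/\sqrt s$. By (2.2),
$$
\int_{Q^c}\mathcal G_Af\le C\int_0^\infty\min\Big(\frac{n^{3/2}\sqrt s}R,\ 1,\ \frac R{\sqrt s}\Big)\frac{ds}s\le C(1+\log n).
$$

**Lower bound for every $\alpha>-n$.** We may assume that $n$ is large. Let $Q=B(0,\sqrt n)$ and $f=\operatorname{sgn}(x_1)1_Q/|Q|$. For $t\in2^{\mathbb Z}\cap[n^{-2/3},n^{-1/3}]$, consider the disjoint shells
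$$
\Sigma_t=\{2nt<|x|^2-n<4nt\}.
$$
The functions $f^\epsilon=\epsilon^{-n}f(\cdot/\epsilon)$ are atoms. By (6.1), $\epsilon^n(T_{\epsilon^2s}f^\epsilon)(\epsilon\,\cdot)\to e^{s\Delta}f$ in $L^1$ as $\epsilon\to0$. For fixed $n$ and $\alpha$, the $L^1$ norms are bounded uniformly in $s$ and $\epsilon$.

Apply (2.3) to $f^\epsilon$ on $\epsilon\Sigma_t$ with $r=\epsilon^2t$, sum over $t$, and let $\epsilon\to0$. This gives
$$
\mathcal N_H\ge\sum_t\int_0^\infty\ell(u)I_{n,t}(u)\,du,\qquad I_{n,t}(u)=\int_{\Sigma_t}\operatorname{sgn}(x_1)\,e^{ut\Delta}f\,dx .
$$
With $Y$ uniform in $Q$ and $Y'=Y+\sqrt{2ut}\,Z$,
$$
I_{n,t}(u)=\mathbb E\big[\operatorname{sgn}(Y_1Y_1')\,1_{\Sigma_t}(Y')\big].
$$

Let $n\to\infty$, with any admissible choice of $t=t(n)$. Then $t\to0$ and $nt\to\infty$. We have $0\le n-|Y|^2$, $\mathbb E(n-|Y|^2)\le2$, $\mathbb E(Y\cdot Z)^2\le n$, and $|Z|^2/n\to1$ in probability. It follows that $(|Y'|^2-n)/(2nt)\to u$ in probability. Since $Y_1$ converges in law to a standard Gaussian, also $\mathbb P(Y_1Y_1'>0)\to1$.

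Thus $I_{n,t}(u)\to1_{(1,2)}(u)$ for $u\ne1,2$, while $|I_{n,t}|\le1$. By dominated convergence, the terms of the sum tend to $\int_1^2\ell>0$, uniformly in $t$. There are at least $c\log n$ terms, so $\mathcal N_H\ge c\log n$. ∎

### 6.4. Proof of Theorem B

Necessity is Proposition 5.1. For $\alpha\ge0$, sufficiency follows from Theorem A and Theorem C(iii).

For $\alpha=-a\in(-n,0)$, use (6.3) with $a_0=0$. On every $L^p$, $1\le p<\infty$, the error operator has norm at most
$$
C\int_0^\infty(e^{as}-1)(\cosh2s)^{-n/2}\,\frac{ds}s<\infty .
$$
Since $H^1$ embeds in $L^1$, all three norms are finite. ∎
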